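\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\x}{\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{A short proof of the solenoidal realization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz and P\'erez-Marco proved that the real homology of a closed oriented manifold is realized by immersed, oriented, minimal, uniquely ergodic solenoids. We give a shorter proof. Submanifolds spanning the homology are made to share one handle. We stack copies of them over a subshift, cut along the handle and reglue by the shift, which leaves the current unchanged. The argument is the same in every codimension, uses no Denjoy diffeomorphism and no control of normal bundles or intersections, and yields a $C^\infty$ solenoid. Separate sections recover the embedded, transversally immersed and Schwartzman forms of the theorem.
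\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented smooth manifold of dimension $n$. By a theorem of Thom \cite{Th}, the classes of closed oriented $k$-dimensional submanifolds span $H_k(M,\RR)$. A real class is therefore a weighted sum of submanifolds. One would like to replace this formal sum by a single geometric object whose shape determines the weights.

\medskip

In 1957 Schwartzman \cite{Sc} obtained real classes of degree one by averaging along the orbits of a flow. In 1975 Ruelle and Sullivan \cite{RS} attached a closed current to an oriented lamination in $M$ with a transversal measure. Mu\~noz and P\'erez-Marco extended this to immersions of abstract laminations, which they call solenoids. Their main result \cite[Theorem 1.2]{MP1} is the following, except that their solenoid is only of class $C^{2-\epsilon}$ transversally.

\begin{theorem}\label{thm:main}\textbf{\em (Realization Theorem)}
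Let $0<k<n$ and $a\in H_k(M,\RR)$. There are an oriented, minimal, uniquely ergodic $k$-solenoid $S_\mu$ of class $C^{\infty,\infty}$ and an immersion $f:S\to M$ with $[f,S_\mu]=a$.
\end{theorem}

In degrees $0$ and $n$, a non-zero class is realized by a point or by $M$, suitably oriented and weighted, and the zero class has to be excluded.

\medskip

The proof in \cite{MP1} starts from an expression $a=\sum\lambda_i[N_i]$ and a Denjoy diffeomorphism of the circle. Inside a ball of $M$ it builds a region where an isotopy of the circle carries out the holonomy. It then thickens each $N_i$ to a family of copies, and connects each family to that region by two families of tubes. There are four cases, according to the codimension. The later version \cite{MP2}, summarized in \cite[Section 3]{MP3}, follows the same plan, starting from immersed manifolds with trivial normal bundle. We know of no other proof.

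Our observation is that an immersion of a solenoid need not separate nearby leaves. Where many sheets lie exactly on top of one another, they can be cut and reglued by a measure preserving homeomorphism without changing the current. So the holonomy never has to be carried out inside $M$. It is enough that the $N_i$ coincide near one non-separating hypersurface, and the holonomy can then be the shift on a space of sequences. Sections \ref{sec:transversal} and \ref{sec:realization} contain the whole proof. Its only deep ingredient is Thom's theorem, which is also the starting point of \cite{MP1}.

\medskip

The theorem has a more detailed form \cite[Theorem 13.2]{MP1}, which we also recover.

\begin{theorem}\label{thm:refined}
Give $M$ a Riemannian metric, and let $0<k<n$, $a\neq0$ and $0<\tau<1$. In Theorem \ref{thm:main} one can instead take $S$ of class $C^{\infty,1+\tau}$ and transversal dimension one, in such a way that:
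\begin{enumerate}
\item $f$ is an embedding if $n\geq 2k+1$;
\item $f$ is a transversal immersion if $n-k$ is odd;
\item in all cases, $(f,S)$ fully represents a positive multiple of $a$.
\end{enumerate}
\end{theorem}

For this statement we do use Denjoy's construction, to fit the transversal in a line. One formula then separates the sheets in both (1) and (2).

\medskip

The idea of chaining copies of the $N_i$ along an orbit with frequencies $\lambda_i$ is due to Mu\~noz and P\'erez-Marco. The interpolation in Section \ref{sec:embeddings} is a variant of the one they use for surfaces, and Section \ref{sec:schwartzman} adapts their argument for trapping regions. No result of theirs is assumed in the proofs. The coding of rotations goes back to Morse and Hedlund \cite{MH}, and the planar model of the shift is the baker's map, or horseshoe \cite{Sm}. Collapsing a lamination onto overlapping sheets is familiar from the branched manifolds of Williams \cite{Wi}.

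\section{Solenoids and generalized currents}\label{sec:definitions}

The notions below are those of \cite{MP1,MP2}.

\begin{definition}\textbf{\em (Solenoid)}
Let $W$ be a manifold foliated by charts in $\RR^k\x\RR^l$ whose changes $(x,y)\mapsto(X(x,y),Y(y))$ are $C^\infty$ in $x$ and $C^s$ in $y$. A $k$-solenoid of class $C^{\infty,s}$ and transversal dimension $l$ is a non-empty compact union $S$ of leaves of $W$. We may shrink $W$ to any neighborhood of $S$. The solenoid is oriented if the leaves of $W$ are continuously oriented, and minimal if each of its leaves is dense in $S$.
\end{definition}

In a flow-box, $S$ is the product of a $k$-disc and a subset of $\RR^l$, called a local transversal.

\begin{definition}\textbf{\em (Unique ergodicity)}
A transversal measure $\mu$ is a non-zero family of locally finite measures on the local transversals, invariant under holonomy. We write $S_\mu$ for the pair. The solenoid is uniquely ergodic if it has exactly one transversal measure up to scalars, and this measure has full support.
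\end{definition}

\begin{definition}\textbf{\em (Immersion)}
An immersion $f:S\to M$ is the restriction of a $C^{\infty,s}$ map $W\to M$ of rank $k$ along the leaves. It is a transversal immersion if $s\geq1$, the map $W\to M$ has rank $k+l$ near $S$, and the leaves cross transversally whenever two distinct points of $S$ have the same image. It is an embedding if it is also injective.
\end{definition}

Let $S_\mu$ be oriented and immersed by $f$. Given a $k$-form $\omega$ on $M$, split $S$ into measurable pieces contained in flow-boxes, integrate $f^*\omega$ along the leaves and then against $\mu$, and add the results. This defines the \emph{generalized current} $\la(f,S_\mu),\omega\ra$. It is closed by Stokes' theorem, and its class is $[f,S_\mu]\in H_k(M,\RR)$.

\medskip

We use the following classical results.

\smallskip\noindent
\textbf{Thom's theorem} \cite[Th\'eor\`eme II.29]{Th}. Every class in $H_k(M,\ZZ)$ has a non-zero multiple represented by a closed oriented submanifold. If $n-k$ is odd, the normal bundle can be taken trivial (\cite[Chapter II]{Th}, based on \cite{Se}). The second statement is needed only for Theorem \ref{thm:refined}(2).

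\smallskip\noindent
\textbf{The disc theorem} \cite[Chapter 8, Theorem 3.1]{Hi}. Two orientation preserving embeddings of the closed disc $D^n$ in $M$ differ by a diffeomorphism of $M$ isotopic to the identity.

\smallskip\noindent
\textbf{Uniform averages} \cite[Section 6.5]{Wa}. If a homeomorphism of a compact metric space has a unique invariant probability measure, the Birkhoff averages of a continuous function converge uniformly to its integral. For an irrational rotation of $\TT=\RR/\ZZ$ this also holds for the indicator function of an arc (Weyl's theorem).

\section{Transversal structure}\label{sec:transversal}

Fix weights $\lambda_1,\ldots,\lambda_r>0$ with sum $1$.

\begin{definition}\textbf{\em (Transversal model)}
A model for these weights consists of disjoint open sets $U_1,\ldots,U_r\subset\RR^l$ with union $U$, a $C^s$ diffeomorphism $h$ between open subsets $V$ and $h(V)$ of $U$, and a compact set $K\subset V$ with $h(K)=K$. We require that $h|_K$ be minimal, with a unique invariant probability measure $\mu$, and that $K_i=K\cap U_i$ have measure $\lambda_i$.
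\end{definition}

\begin{lemma}\label{lem:model}
There is a model of class $C^\infty$ with $l=2$.
\end{lemma}

\begin{proof}
Divide $\TT$ into half-open arcs $I_i$ of lengths $\lambda_i$, and fix an irrational number $\alpha$. Define the itinerary $\theta(x)\in\{1,\ldots,r\}^\ZZ$ of $x\in\TT$ by $x+m\alpha\in I_{\theta(x)_m}$. Let $K$ be the closure of $\theta(\TT)$, let $h$ be the left shift, and let $\mu$ be the image of Lebesgue measure under $\theta$. Then $K$ and $\mu$ are invariant, and $K_i=\{y\in K:y_0=i\}$ has measure $\lambda_i$.

For a cylinder set $Z$, the set $\theta^{-1}(Z)$ is a finite union of half-open arcs. By Weyl's theorem,
$$
\frac1L\sum_{m=0}^{L-1}\mathbf 1_Z(h^m(y))\longrightarrow\mu(Z)
$$
uniformly on $\theta(\TT)$, hence by continuity uniformly on $K$. Integrating, we see that $\mu$ is the only invariant probability measure. If $Z$ meets $K$, then $\theta^{-1}(Z)$ contains an arc, so the limit is positive and every orbit visits $Z$. Thus $h|_K$ is minimal.

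Finally put $b=r+2$ and embed $K$ in the plane by the base $b$ expansions
$$
u=\sum_{m\geq0}y_m\,b^{-m},\qquad v=\sum_{m\geq0}y_{-1-m}\,b^{-m}.
$$
Then $K_i$ lies in $U_i=(i,i+1)\x(0,b)$, and on it the shift is
$$
(u,v)\longmapsto\big(b(u-i),\ i+v/b\big).
$$
These affine maps send the $U_i$ onto the disjoint rectangles $(0,b)\x(i,i+1)$, so they extend $h$ to an open embedding of $U$. Take $V=U\cap h^{-1}(U)$.
\end{proof}

\section{Realization of $H_k(M,\RR)$}\label{sec:realization}

Let $0<k<n$, and let $N_1,\ldots,N_r$ be closed, connected, oriented $k$-dimensional submanifolds of $M$. They may intersect in any way.

\begin{lemma}\label{lem:handle}\textbf{\em (Common handle)}
Without changing their homology classes, we can arrange that the $N_i$ share an oriented open subset $C=\Sigma\x(-1,1)$, where $\Sigma=\Sigma\x\{0\}$ is closed and connected and every $N_i-\Sigma$ is connected.
\end{lemma}

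\begin{proof}
For each $i$ choose an embedding $\phi_i:D^n\to M$ with $\phi_i^{-1}(N_i)=D^k\x\{0\}$, compatible with the orientations of both $M$ and $N_i$. This is possible because $k<n$. Move each $N_i$ by the disc theorem, so that all the $\phi_i$ become equal. The $N_i$ now meet one ball $B\cong D^n$ in the same oriented disc $D=D^k\x\{0\}$.

If $k=1$, the $N_i$ are circles, and we let $\Sigma$ be the center of $D$. If $k\geq2$, remove two small discs from $D$ and join their boundaries by a smooth arch $S^{k-1}\x[-1,1]$ in the upper half of $D^{k+1}\subset B$. Use the same arch for all $i$, and let $C$ be its interior. The arch and the two discs bound a solid handle, so each new $N_i$ is oriented and homologous to the old one. Removing $\Sigma$ leaves a copy of the old $N_i$ minus two discs, which is connected.
\end{proof}

\begin{proposition}\label{prop:reglue}\textbf{\em (Regluing)}
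Given submanifolds as in Lemma \ref{lem:handle} and a model of class $C^s$, there are an oriented, minimal, uniquely ergodic solenoid $S_\mu$ of class $C^{\infty,s}$ and an immersion $f:S\to M$ such that
\begin{equation}\label{eqn:current}
\la(f,S_\mu),\omega\ra=\sum_i\lambda_i\int_{N_i}\omega
\end{equation}
for every $k$-form $\omega$, closed or not.
\end{proposition}

\begin{proof}
Consider the horizontally foliated manifolds
$$
W_0=\bigsqcup_i\,(N_i-\Sigma)\x U_i,\qquad W_1=C\x V.
$$
Since $C$ lies in every $N_i$, the manifold $W_0$ contains $(C-\Sigma)\x U$. Form $W$ by identifying $(x,t,y)\in W_1$ with
\begin{equation}\label{eqn:glue}
(x,t,y)\in W_0\ \text{ if }t<0,\qquad
(x,t,h(y))\in W_0\ \text{ if }t>0.
\end{equation}
This identification does not change the first factor. So the projections onto that factor define a map $f:W\to M$, which has rank $k$ along the leaves.

Two points of $W$ that do not lie in a common $W_j$ are separated by $f$, since exactly one of them is sent into $\Sigma$. Hence $W$ is Hausdorff. It is a foliated manifold of class $C^{\infty,s}$, and its leaves are oriented because the $N_i$ induce the same orientation on $C$.

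Let $S\subset W$ be the set of points with $y\in K$. As $h$ is injective and $h(K)=K$, this is a well defined union of leaves. It is covered by the compact sets
$$
\big(N_i-\Sigma\x(-\tfrac12,\tfrac12)\big)\x K_i
\quad\text{and}\quad
\Sigma\x[-\tfrac12,\tfrac12]\x K,
$$
so it is a solenoid.

For $y\in K_i$ put $L_y=(N_i-\Sigma)\x\{y\}$. This set is connected, and the collar $C\x\{y\}$ joins it to $L_{h(y)}$. So the leaves of $S$ correspond to the orbits of $h|_K$, and they are all dense.

The horizontal factors of $W_0$ and $W_1$ are connected. Therefore a transversal measure amounts to two finite measures on $K$, one for each $W_j$, that correspond under both maps in \eqref{eqn:glue}, the identity and $h$. In other words, it is an $h$-invariant measure. Hence it is a multiple of $\mu$, which has full support by minimality.

Finally, $\Sigma\x K$ has measure zero in each leaf, and $f$ maps $L_y$ identically onto $N_i-\Sigma$ for $y\in K_i$. Thus
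$$
\la(f,S_\mu),\omega\ra
=\sum_i\int_{K_i}\Big(\int_{N_i-\Sigma}\omega\Big)\,d\mu
=\sum_i\lambda_i\int_{N_i}\omega.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Thom's theorem, after passing to components and reversing orientations, $a=\sum\lambda_i[N_i]$ with $N_i$ connected and $\lambda_i>0$. (For $a=0$, take one small sphere.) Since a transversal measure can be rescaled, we may assume $\sum\lambda_i=1$. Apply Lemmas \ref{lem:model} and \ref{lem:handle} and Proposition \ref{prop:reglue}.
\end{proof}

\section{Embeddings and transversal immersions}\label{sec:embeddings}

The rest of the paper proves Theorem \ref{thm:refined}. We replace Lemma \ref{lem:model} by the following form of Denjoy's example, whose construction is recalled in the appendix.

\begin{lemma}\label{lem:denjoy}
For $0<\tau<1$ and $0<\delta<1/2$, there is a model of class $C^{1+\tau}$ with $l=1$, $U_i=(i-\delta,i+\delta)$ and $h'>0$.
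\end{lemma}

If $n\leq2k$ and $n-k$ is even, we apply Proposition \ref{prop:reglue} to this model and keep its map $f$. In the other cases we keep its solenoid and change the map.

\begin{proof}[Proof of Theorem \ref{thm:refined}, parts (1) and (2)]
Put $q=n-k$. We may take the $N_i$ with nowhere zero normal fields $\nu_i$: by Thom's theorem if $q$ is odd, and because the normal rank exceeds the dimension if $q>k$. In Lemma \ref{lem:handle}, choose $\phi_i$ so that $\nu_i$ is the $(k+1)$-st coordinate direction along the disc, changing the sign of $\nu_i$ if necessary. The normal to the arch in $D^{k+1}$ extends this field. So the new $N_i$ have nowhere zero normal fields that agree in $B$.

Take a tubular neighborhood $C\x\RR^q\subset B$, with coordinates $(x,t,z)$, that meets each $N_i$ only in $\{z=0\}$ and in which $\nu_i=\partial/\partial z_1$. Put
$$
Q=\Sigma\x[-\tfrac12,\tfrac12]\x[-r-1,r+1]^q.
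$$
Push $C\subset N_i$ to the graph $z=i\chi(t)e_1$, where $\chi$ has compact support in $(-1,1)$ and equals $1$ near $[-\frac34,\frac34]$. The $N_i$ are now disjoint over $|t|\leq\frac34$, and a small perturbation elsewhere makes them pairwise transverse. Flowing along extensions of the $\nu_i$ for a short time $\delta$, we get embeddings $G_i:N_i\x U_i\to M$ such that:
\begin{enumerate}
\item[(a)] $G_i(x,t,y)=(x,t,ye_1)$ for $|t|<\frac34$;
\item[(b)] $G_i(p,y)\in Q$ only if $p\in\Sigma\x[-\frac12,\frac12]$;
\item[(c)] $G_i(N_i\x\{y\})$ and $G_j(N_j\x\{y'\})$ are transverse for $i\neq j$.
\end{enumerate}

Build $S\subset W$ from the model of Lemma \ref{lem:denjoy} with this $\delta$. Let $\beta=\beta(t)$ be smooth, equal to $0$ for $t\leq-\frac12$ and to $1$ for $t\geq\frac12$, with $\beta'>0$ in between. At the points $(p,y)\in W_0$ with $p\notin\Sigma\x[-\frac12,\frac12]$, put $f=G_i$. At the points of $W_1$ with $|t|<\frac34$, put
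\begin{equation}\label{eqn:strands}
f(x,t,y)=\big(x,\ t,\ (1-\beta)y+\beta h(y),\ \beta(1-\beta)y,\ 0,\ldots,0\big),
\end{equation}
keeping only the first $z$-coordinate if $q=1$. By (a) and \eqref{eqn:glue}, the two formulas agree on the overlap. They define $f$ on a neighborhood of $S$, and it has rank $k+1$ there because $1-\beta+\beta h'>0$.

Suppose two distinct points of $S$ have the same image. If the image is outside $Q$, they belong to different $N_i\x U_i$, and the leaves cross transversally by (c). This cannot happen if $n\geq2k+1$. If the image is in $Q$, then by (b) the points are $(x,t,y)$ and $(x,t,y')$ in $W_1$, with
$$
(1-\beta)(y-y')+\beta\big(h(y)-h(y')\big)=0.
$$
Both differences are non-zero, so $0<\beta<1$ and they have opposite signs. For $q\geq2$ the next coordinate in \eqref{eqn:strands} rules this out. For $q=1$ the slopes of the two leaves in the $t$ direction differ by
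$$
\beta'\cdot\big((h(y)-h(y'))-(y-y')\big)\neq0,
$$
so the leaves are transverse. Thus $f$ is a transversal immersion, and it is injective if $n\geq2k+1$.

Every class in $H^k(M,\RR)$ contains a form $\omega$ vanishing on $B$. For such a form the part of $S$ mapped into $Q$ contributes nothing, so
$$
\la(f,S_\mu),\omega\ra
=\sum_i\int_{K_i}\Big(\int_{N_i}G_i(\cdot,y)^*\omega\Big)d\mu(y)
=\sum_i\lambda_i\int_{N_i}\omega.
$$
Hence $[f,S_\mu]=a$.
\end{proof}

\begin{remark}
It is shown in \cite{MP2} that, in any codimension, $H_k(M,\RR)$ is spanned by self-transverse immersed manifolds with trivial normal bundle. If one starts from these and chooses the discs $\phi_i(D^n)$ away from the double points, \eqref{eqn:strands} gives a transversal immersion in every codimension, as in \cite{MP2}.
\end{remark}

\section{Schwartzman cycles}\label{sec:schwartzman}

Pull back the metric of $M$ to the leaves. Exhaust a leaf by concentric balls $E_R$ with smooth boundary. A \emph{closing} of $E_R$ is an oriented manifold with the opposite boundary, mapped piecewise smoothly to $M$ so as to extend $f$, whose volume is $o(\Vol E_R)$ as $R\to\infty$.

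\begin{definition}\textbf{\em (Full representation)}
The pair $(f,S)$ fully represents $c\in H_k(M,\RR)$ if, for every leaf and every such exhaustion, closings exist and the classes of the closed cycles, divided by their volumes, tend to $c$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:refined}, part (3)]
Let $P_y$ be the closure of $L_y$ in its leaf. A Denjoy map has no periodic points, so each leaf is an infinite chain of compact connected pieces $P_{h^m(y)}$, $m\in\ZZ$, glued along copies of $\Sigma$. By compactness there are $c_0,c_1>0$ such that each piece has diameter at most $c_1$, and any path crossing it has length at least $c_0$.

A ball $E_R$ meets the pieces with indices in an interval $[m_-,m_+]$, whose length tends to infinity. A path from the center to the last piece crosses all the intermediate ones. So an intermediate piece of index $m_+-j$ comes within distance $R-(j-1)c_0$ of the center, and it lies in $E_R$ once $(j-1)c_0\geq c_1$. The same holds at the other end. Thus $E_R$ contains all but a bounded number of the pieces that it meets.

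The functions $y\mapsto\int_{P_y}f^*\omega$ and $y\mapsto\Vol P_y$ are continuous on $K$. Their integrals against $\mu$ are $\la(f,S_\mu),\omega\ra$ and a number $v>0$. Uniform convergence of Birkhoff averages gives
$$
\frac{\int_{E_R}f^*\omega}{\Vol E_R}
=\frac{\sum_{m=m_-}^{m_+}\int_{P_{h^m(y)}}f^*\omega+O(1)}
{\sum_{m=m_-}^{m_+}\Vol P_{h^m(y)}+O(1)}
\longrightarrow\frac{\la(f,S_\mu),\omega\ra}{v},
$$
and adding a closing does not affect this limit.

To obtain a closing, add to $E_R$ the rest of the pieces with $m_--1\leq m\leq m_++1$. The two end copies of $\Sigma$ are mapped into the ball $B$, where we join them by the straight line homotopy. The added volume is bounded. Hence $(f,S)$ fully represents $a/v$.
\end{proof}

\appendix

\section{Denjoy's model with prescribed weights}

A Cantor set has only countably many open and closed subsets, so the example must be chosen after the weights. We apply the construction of Denjoy \cite{De} (see \cite[Chapter X]{He}) to several orbits at once.

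\begin{proof}[Proof of Lemma \ref{lem:denjoy}]
Take $I_i$ and $\alpha$ as in Lemma \ref{lem:model}. The endpoints of the $I_i$ lie on finitely many distinct orbits $\{x_j+m\alpha\}$. Replace each point $x_j+m\alpha$ by an interval $J_{j,m}$ of length $w_m=(|m|+m_0)^{-1/\tau}$. This gives a circle in which the complement $K$ of the interiors of these intervals has length zero, and a monotone map $\pi$ onto $\TT$ that collapses them.

Fix a smooth function $\kappa\geq0$ supported in $(0,1)$ with integral $1$. Let $h$ be the homeomorphism with $\pi\circ h=\pi+\alpha$ that maps $J_{j,m}$ onto $J_{j,m+1}$ with derivative
$$
1+(w_{m+1}/w_m-1)\,\kappa(\sigma),
$$
where $\sigma\in[0,1]$ is the affine coordinate on $J_{j,m}$. This derivative is positive for $m_0$ large. Extended by $1$ on $K$, it is $\tau$-H\"older, since $w_{m+1}/w_m-1=O(w_m^\tau)$. As $K=h(K)$ has length zero, $h$ is a primitive of this function. So $h$ is a $C^{1+\tau}$ diffeomorphism.

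The map $\pi|_K$ is injective outside a countable invariant set without periodic points, which no invariant probability measure can charge. Hence $h|_K$ has a unique invariant probability measure $\mu$, and $\pi_*\mu$ is Lebesgue measure. A non-empty closed invariant subset of $K$ projects onto $\TT$, so it contains the complement of that countable set, which is dense in $K$. Hence $h|_K$ is minimal.

Delete the midpoints of the intervals lying over the endpoints of the $I_i$. There remain $r$ open arcs $U_i$ with $\mu(K\cap U_i)=\lambda_i$. Put $V=U\cap h^{-1}(U)$, and identify each $U_i$ with $(i-\delta,i+\delta)$ by an increasing affine map.
\end{proof}

\end{document}
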